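\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Es}{E^s_{\Sigma_1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\subjclass[2020]{35B50, 35R11, 47G20}
\keywords{Fractional Laplacian, mixed boundary conditions, Hopf's lemma, torsion function}

\title[A short proof of two maximum principles]{A short proof of the strong maximum principles for fractional problems with mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrios and Medina showed that nonnegative solutions of the fractional Poisson and heat equations, with mixed Dirichlet and nonlocal Neumann conditions, are bounded below by a multiple of the torsion function. We prove both of their theorems with explicit constants and with no regularity assumption on the domain. The proof consists in subtracting a multiple of the torsion function from the solution and testing with the negative part of the difference. It uses no Hardy or Sobolev inequality, no iteration, no regularity theory and no earlier Hopf lemma.
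\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the lower bounds obtained by B. Barrios and M. Medina in \cite{BM} for the mixed problems
\begin{equation}\label{ell}
\left\{
\begin{aligned}
(-\Delta)^s u&=f && \mbox{in } \Omega,\\
u&=0 && \mbox{in } \Sigma_1,\\
\mathcal{N}_s u&=0 &&\mbox{in }\Sigma_2,
\end{aligned}\right.
\end{equation}
and
\begin{equation}\label{par}
\left\{
\begin{aligned}
u_t+(-\Delta)^s u&=0 && \mbox{in } \Omega\times (0,\infty),\\
u&=0 && \mbox{in } \Sigma_1\times(0,\infty),\\
\mathcal{N}_s u&=0 &&\mbox{in }\Sigma_2\times(0,\infty),\\
u(\cdot,0)&=u_0 && \mbox{in }\Omega,
\end{aligned}\right.
\end{equation}
with nonnegative data $f$ and $u_0$. Throughout, $0<s<1$, the set $\Omega\subset\R^N$ is nonempty, open and bounded, and $\Sigma_1$, $\Sigma_2$ are disjoint open sets with
$$\overline{\Sigma_1}\cup\overline{\Sigma_2}=\R^N\setminus\Omega,\qquad |\Sigma_1|>0.$$
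Write $K(x,y):=a_{N,s}|x-y|^{-N-2s}$, where $a_{N,s}>0$ is the usual normalizing constant. The fractional Laplacian, and the nonlocal normal derivative of S. Dipierro, X. Ros-Oton and E. Valdinoci \cite{DRV}, are
\begin{align*}
(-\Delta)^su(x)&=\mathrm{P.V.}\int_{\R^N}(u(x)-u(y))K(x,y)\,dy,\\
\mathcal N_su(x)&=\int_\Omega(u(x)-u(y))K(x,y)\,dy,\qquad x\in\R^N\setminus\overline\Omega.
\end{align*}
We denote by $\xi$ the \emph{torsion function}, that is, the solution of \eqref{ell} with $f=1$. It is called $\overline{\xi_0}$ in \cite{BM}.

The question is whether every nontrivial solution lies above a positive multiple of $\xi$. For the Dirichlet problem in a smooth domain, Hopf's lemma and boundary regularity give the answer, since both functions can be compared with a power of the distance to the boundary (see \cite{BC,Ma} for quantitative statements when $s=1$). Mixed conditions destroy this comparison. For $s=1$ the difficulty was overcome by J. D\'avila \cite{D} in the elliptic case, and by J. D\'avila and L. Dupaigne \cite{DD} in the parabolic one.

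The proofs in \cite{BM} adapt these two works. A weighted Sobolev inequality is derived from Hardy's inequality and from the boundary behavior of Dirichlet solutions. It then drives a Stampacchia iteration for a quotient of solutions in the elliptic case, and three Moser iterations in the parabolic case. R. L\'opez-Soriano and A. Ortega \cite{LO} followed the same elliptic scheme for the spectral fractional Laplacian. A qualitative strong maximum principle in arbitrary domains is due to R. Musina and A. I. Nazarov \cite{MN}. For pure Dirichlet conditions in arbitrary bounded open sets, bounds of the type considered here are known from the probabilistic theory of intrinsic ultracontractivity (see T. Kulczycki \cite{Ku}, and also \cite{CW,KK}).

Our starting point is that the nonlocal problem is easier than the local one, because the two numbers
\begin{equation}\label{constants}
\kappa:=\frac{a_{N,s}}{(\operatorname{diam}\Omega)^{N+2s}},\qquad
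\mu:=\inf_{x\in\Omega}\int_{\Sigma_1}K(x,y)\,dy
\end{equation}
are positive. The first is a lower bound for $K$ in $\Omega\times\Omega$. Thanks to it, the mass of a solution acts on the whole of $\Omega$ as a constant source, and the response to a constant source is a multiple of $\xi$. This leads to the following two results, which contain \cite[Theorems 1.1 and 1.2]{BM}.

\begin{theorem}\label{main_elliptic}
Assume that $0\leq f\in L^2(\Omega)$. The solution $u$ of \eqref{ell} satisfies
$$u(x)\geq c\left(\int_\Omega f\xi\,dy\right)\xi(x),\qquad x\in\Omega,$$
with
$$c:=\left(\frac1\kappa+\int_\Omega\xi\,dy\right)^{-1}>0.$$
\end{theorem}

\begin{theorem}\label{main_parabolic}
Assume that $0\leq u_0\in L^2(\Omega)$. The solution $u(t)=S(t)u_0$ of \eqref{par} satisfies
$$u(x,t)\geq c(t)\left(\int_\Omega u_0\xi\,dy\right)\xi(x),\qquad x\in\Omega,\quad t>0,$$
with
\begin{equation}\label{gamma}
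c(t):=\gamma(t)^2\int_\Omega S(t)1\,dy>0,\qquad
\gamma(t):=\left(\frac1\kappa+\frac{1}{\kappa\mu t}+\int_\Omega\xi\,dy\right)^{-1}.
\end{equation}
\end{theorem}

The constant $c$ and the function $c(\cdot)$ depend only on $N$, $s$, $\Omega$, $\Sigma_1$ and $\Sigma_2$.

The ingredients of the proof have clear antecedents. The interaction between the positive and negative parts of a function, which we retain in Lemma \ref{key}, is the ``good term'' of nonlocal De Giorgi theory, exploited by L. Caffarelli, C. H. Chan and A. Vasseur \cite{CCV} and by M. Cozzi \cite{Co}. The argument closest to ours is the short proof of the interior weak Harnack inequality by X. Ros-Oton and J. Serra \cite[Theorem 2.2]{RS}. They touch a supersolution from below with a bump function, and use the lower bound of the kernel at the contact point. For parabolic equations, barriers which grow in time thanks to the mass of the solution were used by L. Silvestre \cite{Si}. Torsion functions are also familiar barriers in Hopf lemmas (see for instance \cite{AFT}).

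What we add is the observation that the mixed torsion function can serve as a barrier in all of $\Omega$ at once, with the good term in place of a contact point. No interior estimate has to be carried to the boundary, and the boundary behavior of $\xi$ never has to be known.

Section 2 sets up the weak formulation. Theorem \ref{main_elliptic} is proved in Section 3 and Theorem \ref{main_parabolic} in Section 4. Beyond integration theory, we use only the Riesz representation theorem and the spectral theorem.

\section{Functional Setting}

We work with the same space and the same solutions as \cite{BM}. Their construction is standard, and is included to keep the note self-contained. Let $Q:=\R^{2N}\setminus(\R^N\setminus\Omega)^2$ and
$$\E(v,\varphi):=\frac12\iint_Q(v(x)-v(y))(\varphi(x)-\varphi(y))K(x,y)\,dxdy.$$
The space $\Es$ consists of the measurable functions $v:\R^N\to\R$ such that
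$$v\in L^2(\Omega),\qquad \E(v,v)<\infty,\qquad v=0\ \mbox{ in }\Sigma_1.$$
It is stable under composition with Lipschitz functions that vanish at $0$. Thus, together with $v$, it contains $v^\pm:=\max\{\pm v,0\}$ and $(v-k)^+$ for all $k\geq0$.

The number $\mu$ in \eqref{constants} is finite because $\Omega$ is open. To see that it is positive, take a ball $B_R\supset\Omega$ with $|\Sigma_1\cap B_R|>0$. Then $\mu\geq a_{N,s}(2R)^{-N-2s}|\Sigma_1\cap B_R|$.

\begin{prop}\label{hilbert}
The form $\E$ is a scalar product which makes $\Es$ a Hilbert space, and
\begin{equation}\label{poincare}
\E(v,v)\geq\mu\int_\Omega v^2\,dx,\qquad v\in\Es.
\end{equation}
\end{prop}

\begin{proof}
To get \eqref{poincare}, restrict the double integral to $(\Omega\times\Sigma_1)\cup(\Sigma_1\times\Omega)$. If $\E(v,v)=0$, then $v$ is a.e.\ constant in $\R^N$, hence zero.

Let $\{v_n\}$ be a Cauchy sequence. Along a subsequence, $v_n(x)-v_n(y)$ converges a.e.\ in $\Omega\times\R^N$ and, by \eqref{poincare}, $v_n$ converges a.e.\ in $\Omega$. By Fubini's theorem this subsequence converges a.e.\ in $\R^N$ to some $v$. Fatou's lemma gives $v\in\Es$ and $\E(v_n-v,v_n-v)\to0$.
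\end{proof}

\begin{definition}
Let $f,u_0\in L^2(\Omega)$. A solution of \eqref{ell} is a function $u\in\Es$ with
\begin{equation}\label{weakE}
\E(u,\varphi)=\int_\Omega f\varphi\,dx\qquad\mbox{for all }\varphi\in\Es.
\end{equation}
A solution of \eqref{par} is a function
$$u\in C([0,\infty);L^2(\Omega))\cap C((0,\infty);\Es)\cap C^1((0,\infty);L^2(\Omega))$$
with $u(0)=u_0$ and
\begin{equation}\label{weakP}
\int_\Omega u_t(t)\varphi\,dx+\E(u(t),\varphi)=0\qquad\mbox{for all }\varphi\in\Es,\ t>0.
\end{equation}
\end{definition}

By Proposition \ref{hilbert} and the Riesz theorem, \eqref{ell} has a unique solution $Gf$, and $G:L^2(\Omega)\to\Es$ is bounded. In particular $\xi=G1$ satisfies
\begin{equation}\label{torsion}
\E(\xi,\varphi)=\int_\Omega\varphi\,dx\qquad\mbox{for all }\varphi\in\Es,
\end{equation}
and $\int_\Omega\xi\,dx=\E(\xi,\xi)\geq0$.

The map $G$ is injective, since $C_0^\infty(\Omega)\subset\Es$. The identity $\int_\Omega g\,Gf\,dx=\E(Gg,Gf)$ then shows that $f\mapsto (Gf)|_\Omega$ is self-adjoint, nonnegative and injective in $L^2(\Omega)$. Its inverse $A$ is therefore a nonnegative self-adjoint operator, and we set $S(t):=e^{-tA}$. The function $S(t)u_0$, extended to $\R^N$ for $t>0$ as $G(AS(t)u_0)$, solves \eqref{par}. Uniqueness follows by testing the equation for the difference of two solutions with that difference. By the spectral theorem $S(t)$ is self-adjoint and injective, so that
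\begin{equation}\label{positive}
\int_\Omega S(t)1\,dx=\|S(t/2)1\|_{L^2(\Omega)}^2>0,\qquad t>0.
\end{equation}

\begin{remark}
We shall prove inequalities of the form $v\geq\lambda\xi$ a.e.\ in $\Omega$, with a constant $\lambda\geq0$. Averaging over balls, they hold at \emph{every} $x\in\Omega$ if each function is represented by the lower limit of its averages over $B_r(x)$ as $r\to0$. This is the continuous representative whenever one exists.
\end{remark}

\section{Elliptic Maximum Principle}

The usual proof of the weak maximum principle discards the term $\E(w^+,w^-)$, which is nonpositive. Both theorems come from keeping it.

\begin{lemma}\label{key}
Every $w\in\Es$ satisfies
$$\E(w,w^-)\leq-\E(w^-,w^-)-\kappa\left(\int_\Omega w\,dx\right)\left(\int_\Omega w^-\,dx\right).$$
\end{lemma}

\begin{proof}
Since $w^+w^-=0$, and since $K$ and $Q$ are symmetric,
$$\E(w^+,w^-)=-\iint_Qw^+(x)w^-(y)K(x,y)\,dxdy\leq-\kappa\int_\Omega w^+\,dx\int_\Omega w^-\,dy.$$
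Here we used that $K\geq\kappa$ in $\Omega\times\Omega\subset Q$. To conclude, note that $w^+\geq w$ and $\E(w,w^-)=\E(w^+,w^-)-\E(w^-,w^-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_elliptic}]
By \eqref{torsion} and \eqref{weakE},
$$m:=\int_\Omega u\,dx=\E(\xi,u)=\int_\Omega f\xi\,dx.$$
Set $\lambda:=cm$ and $w:=u-\lambda\xi\in\Es$. The constant $c$ was chosen so that
$$\kappa\int_\Omega w\,dx=\kappa\lambda\left(\frac1c-\int_\Omega\xi\,dx\right)=\lambda.$$
Lemma \ref{key}, followed by \eqref{weakE} and \eqref{torsion} with $\varphi=w^-$, now gives
$$\E(w^-,w^-)\leq-\E(w,w^-)-\lambda\int_\Omega w^-\,dx=-\int_\Omega fw^-\,dx\leq0.$$
Hence $w^-=0$, that is, $u\geq cm\,\xi$.
\end{proof}

\section{Parabolic Maximum Principle}

We repeat the argument with a multiple of $\xi$ which starts from zero and grows linearly in time. For this we need to know that $\xi$ is bounded and that the mass of a solution does not increase. Both facts are instances of the weak maximum principle.

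We shall use that, for $v\in C^1((0,\infty);L^2(\Omega))$,
$$\frac12\frac{d}{dt}\int_\Omega(v^\pm)^2\,dx=\pm\int_\Omega v_tv^\pm\,dx.$$
This holds because $r\mapsto\frac12(r^\pm)^2$ has the Lipschitz derivative $\pm r^\pm$.

\begin{lemma}\label{weak}
\begin{itemize}
\item[(i)] $0\leq\xi\leq1/\mu$ in $\Omega$.
\item[(ii)] If $0\leq u_0\in L^2(\Omega)$, then $S(t)u_0\geq0$ in $\Omega$, and $\int_\Omega S(t)u_0\,dx$ is a nonincreasing function of $t$.
\end{itemize}
\end{lemma}

\begin{proof}
For $v\in\Es$ and $k\geq0$, the integrand of $\E(v,(v-k)^+)$ is nonnegative. Restricting the integral to $(\Omega\times\Sigma_1)\cup(\Sigma_1\times\Omega)$, we find
\begin{equation}\label{trunc}
\E(v,(v-k)^+)\geq\mu\int_\Omega v\,(v-k)^+\,dx\geq0.
\end{equation}

(i) Combine \eqref{trunc} with \eqref{torsion}. The choice $v=-\xi$, $k=0$ gives $-\int_\Omega\xi^-\,dx\geq0$, so $\xi\geq0$. The choice $v=\xi$, $k=1/\mu$ gives $\int_\Omega(\mu\xi-1)(\xi-1/\mu)^+\,dx\leq0$, so $\xi\leq1/\mu$.

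(ii) Let $v(t)=S(t)v_0$, where $v_0\in L^2(\Omega)$ and $v_0\leq k$ for some $k\geq0$. By \eqref{weakP} and \eqref{trunc},
$$\frac12\frac d{dt}\int_\Omega\big((v-k)^+\big)^2\,dx=-\E(v,(v-k)^+)\leq0,$$
so $v(t)\leq k$ in $\Omega$ for all $t$. Taking $v_0=-u_0$, $k=0$ we get $S(t)u_0\geq0$, and taking $v_0=1$, $k=1$ we get $S(t)1\leq1$. By self-adjointness, for $0\leq t\leq T$,
\[
\int_\Omega S(T)u_0\,dx=\int_\Omega\big(S(t)u_0\big)\big(S(T-t)1\big)\,dx\leq\int_\Omega S(t)u_0\,dx.\qedhere
\]
\end{proof}

The next result bounds a solution from below in terms of its own mass.

\begin{prop}\label{mass}
Let $u$ solve \eqref{par} with $0\leq u_0\in L^2(\Omega)$, and let $\gamma$ be as in \eqref{gamma}. For every $T>0$,
$$u(T)\geq\gamma(T)\left(\int_\Omega u(T)\,dx\right)\xi\qquad\mbox{in }\Omega.$$
\end{prop}

\begin{proof}
Set
$$m:=\int_\Omega u(T)\,dx\geq0,\qquad\lambda:=\gamma(T)m,\qquad w(t):=u(t)-\frac{\lambda t}{T}\,\xi.$$
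For $0<t\leq T$, Lemma \ref{weak} and the definition of $\gamma$ give
\begin{equation}\label{massw}
\kappa\int_\Omega w(t)\,dx\geq\kappa\left(m-\lambda\int_\Omega\xi\,dx\right)=\lambda\left(1+\frac1{\mu T}\right).
\end{equation}
By \eqref{weakP} and \eqref{torsion},
$$\int_\Omega w_t\varphi\,dx+\E(w,\varphi)=-\frac\lambda T\int_\Omega(t+\xi)\varphi\,dx,\qquad\varphi\in\Es.$$
Choose $\varphi=w^-(t)$. Using Lemma \ref{key}, the bound $t+\xi\leq T+1/\mu$ and \eqref{massw}, we obtain
\begin{align*}
\frac12\frac d{dt}\int_\Omega(w^-)^2\,dx&=\E(w,w^-)+\frac\lambda T\int_\Omega(t+\xi)w^-\,dx\\
&\leq\left[-\kappa\int_\Omega w\,dx+\lambda\left(1+\frac1{\mu T}\right)\right]\int_\Omega w^-\,dx\leq0.
\end{align*}
Since $w\in C([0,T];L^2(\Omega))$ and $w(0)=u_0\geq0$, it follows that $w^-(T)=0$ in $\Omega$. That is, $u(T)\geq\lambda\xi$.
\end{proof}

It remains to apply this proposition twice.

\begin{proof}[Proof of Theorem \ref{main_parabolic}]
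Fix $t>0$. By the self-adjointness of $S(t)$, the sign of $u_0$, and Proposition \ref{mass} for the initial datum $1$,
$$\int_\Omega u(t)\,dx=\int_\Omega u_0\,S(t)1\,dx\geq\gamma(t)\left(\int_\Omega S(t)1\,dx\right)\int_\Omega u_0\xi\,dx.$$
Insert this in Proposition \ref{mass} for the initial datum $u_0$. As $\xi\geq0$, we get
$$u(t)\geq\gamma(t)^2\left(\int_\Omega S(t)1\,dx\right)\left(\int_\Omega u_0\xi\,dx\right)\xi\qquad\mbox{in }\Omega.$$
This is the required estimate, and $c(t)>0$ by \eqref{positive}.
\end{proof}

\begin{remark}
The argument is purely nonlocal. Since $a_{N,s}\to0$ as $s\to1^-$, our constants degenerate in that limit, and the local theorems of \cite{D,DD} do not follow. We also bypass, and do not reprove, the auxiliary upper bound of \cite{BM} for quotients of solutions with data in $L^p(\Omega)$, $p>N/s$.
\end{remark}

\end{document}
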